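\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,geometry}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\hgt}{ht}

\title[A short route to discrete $\Omega$-results]{A short route to discrete $\Omega$-results for the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the lower bounds of Minelli and Sourmelidis for $\zeta(s)$ along homogeneous arithmetic progressions on the lines $\sigma=1/2$ and $\sigma=1$. On the critical line the admissible constant rises from $1/\sqrt2$ to $1$. Their theorem for $1/2<\sigma<1$ rests on an incorrect estimate, and we do not recover it in full. We prove their bound for homogeneous progressions in long ranges, and a weaker bound for all progressions in dyadic ranges.
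\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
This note concerns the large values of $|\zeta(\sigma+i(\alpha\ell+\beta))|$ as $\ell$ runs through the integers. Throughout, $\alpha>0$ and $\beta\in[0,\alpha)$ are fixed, and $\log_j$ is the $j$-fold iterated logarithm. Minelli and Sourmelidis \cite{MS} state three theorems on this problem, one each for $1/2<\sigma<1$, $\sigma=1/2$ and $\sigma=1$. We deduce the last two, in stronger forms, from one elementary inequality.

\begin{thm}\label{thm:half}
Let $1/2\le\theta<1$ and $0<c<\sqrt{2(1-\theta)}$. For all large $N$,
\[
\max_{N^\theta\le\ell\le N}\Bigl|\zeta\Bigl(\frac12+i\alpha\ell\Bigr)\Bigr|\ge\exp\Biggl(c\sqrt{\frac{\log N\log_3N}{\log_2N}}\Biggr).
\]
\end{thm}

\begin{thm}\label{thm:one}
Let $0<\theta<1$. For all large $N$,
\[
\max_{N^\theta\le\ell\le N}|\zeta(1+i\alpha\ell)|\ge e^\gamma(\log_2N+\log_3N+O(1)).
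\]
\end{thm}

The case $\theta=1/2$ of Theorem~\ref{thm:half} contains \cite[Theorem 1.2]{MS}, which requires $c<1/\sqrt2$ and has the longer range $\sqrt N\le\ell\le N\log N$. The case $\theta=1/2$ of Theorem~\ref{thm:one} is \cite[Theorem 1.3]{MS}.

For $1/2<\sigma<1$, put $b_\sigma:=\sigma/(2+2\sigma)$. With $b=1/2-\delta$, the assertion of \cite[Theorem 1.1]{MS} is that
\begin{equation}\label{eq:claim}
\max_{N\le\ell\le2N}|\zeta(\sigma+i(\alpha\ell+\beta))|\ge\exp\left(\frac{(1+o(1))(b\log N)^{1-\sigma}}{(1-\sigma)(\log_2N)^\sigma}\right),\qquad 0<b<b_\sigma.
\end{equation}
The proof given there uses a false lemma, as we show in \S\ref{sec:discrete}. \emph{We neither prove nor disprove \eqref{eq:claim} as stated.} We prove two substitutes. The first keeps the size of the bound, but needs $\beta=0$ and a long range.

\begin{thm}\label{thm:long}
Let $1/2<\sigma<1$. For all large $N$,
\[
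\max_{N^{1-\sigma}\le\ell\le N}|\zeta(\sigma+i\alpha\ell)|\ge\exp\left(\frac{(b_\sigma\log N)^{1-\sigma}}{(1-\sigma)(\log_2N)^\sigma}\right).
\]
\end{thm}

The right-hand side is eventually increasing, so for $\beta=0$ this gives \eqref{eq:claim} for infinitely many $N$. The second substitute keeps every $\beta$ and every dyadic range, but has $\log_2N$ to the first power.

\begin{thm}\label{thm:dyadic}
Let $1/2<\sigma<1$. As $N\to\infty$,
\[
\max_{N\le\ell\le2N}|\zeta(\sigma+i(\alpha\ell+\beta))|\ge\exp\left(\frac{(1+o(1))(\log N)^{1-\sigma}}{2(1-\sigma)\log_2N}\right).
\]
\end{thm}

\subsection{Background on $\Omega$-results}
For $1/2<\sigma<1$, Montgomery \cite{Mo} found $t\le T$ with $\log|\zeta(\sigma+it)|\gg(\log T)^{1-\sigma}(\log_2T)^{-\sigma}$. The resonance method of Voronin \cite{Vo}, Soundararajan \cite{So} and Hilberdink \cite{Hi} detects large values by averaging $\zeta$ against $|R|^2$ for a Dirichlet polynomial $R$. When $R$ is short, it reaches the order $(\log T)^{1-\sigma}/\log_2T$ in the strip. Aistleitner \cite{Ai} recovered Montgomery's order by combining a long resonator with positivity, and Bondarenko and Seip \cite{BS1,BS2} developed this idea on the critical line. Their constant was then enlarged by a factor $\sqrt2$, by averaging $|\zeta|^2$ in place of $\zeta$.

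\begin{thm*}[de la Bret\`eche and Tenenbaum \cite{BT}]
If $0\le\theta<1$, $c<\sqrt{2(1-\theta)}$ and $T$ is large, then
\[
\max_{T^\theta\le t\le T}\Bigl|\zeta\Bigl(\frac12+it\Bigr)\Bigr|\ge\exp\Biggl(c\sqrt{\frac{\log T\log_3T}{\log_2T}}\Biggr).
\]
\end{thm*}

Theorem~\ref{thm:half} reproves this for $\theta\ge1/2$. The continuous analogue of Theorem~\ref{thm:one} is due to Aistleitner, Mahatab and Munsch \cite{AMM}, who sharpened a bound of Granville and Soundararajan \cite{GS}.

\subsection{Discrete $\Omega$-results}\label{sec:discrete}
Li and Radziwi\l\l{} \cite{LR} adapted short resonators to arithmetic progressions. Long resonators were brought to this setting in \cite{MS}, and analogues for the derivatives and the logarithmic derivative of $\zeta$ appear in \cite{YZ,Zh}.

On the critical line, \cite{MS} estimates two averages separately and compares them with integrals, using Poisson summation and Gallagher's lemma. The decisive bounds for the integrals are quoted from \cite{BS2}. They require a concentration estimate for a multiplicative function and a procedure that merges nearby frequencies. On the line $\sigma=1$, \cite{MS} also needs the approximation of $\zeta$ by a truncated Euler product.

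None of these steps occurs below. Let $F$ be a partial sum of $\zeta$. We choose $R$ so that every coefficient of $FR$ is at least $\lambda$ times the corresponding coefficient of $\overline R$. The Fej\'er mean of $FR^2$ is then at least $\lambda$ times that of $|R|^2$. No upper bound for the latter mean is needed, so it does not matter how the frequencies cluster. Using $R^2$ as a weight is also what gains the factor $\sqrt2$. The only facts from number theory that we quote are the prime number theorem, Mertens' formula and Lemma~\ref{lem:approx}.

Several ideas are borrowed. With $R$ in place of $\overline R$, and for completely multiplicative coefficients, the comparison is the key step of \cite{AMM}, repeated in \cite[\S5]{MS}. Inequalities of the same kind underlie the spectral proofs of the linear programming bound for codes \cite{FT,NS}. The Fej\'er kernel is a standard tool for power sums; see \cite{An}. Our blocks of primes and their parameters follow \cite{BS1,BT}, and our set of fractions is a slice of the set used in \cite[\S2]{BT}. What we add is the choice of a slice whose numerators and denominators have unequal numbers of prime factors, so that multiplication by integers carries it onto its reciprocal.

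We now explain the difficulty with \eqref{eq:claim}. In \cite[Lemma 2.5]{MS}, $r$ is the indicator function of the divisors of an integer composed of primes $p\le x:=b\log N/\log_2N$. The lemma asserts that the quotient below is at least the right-hand side of \eqref{eq:claim}. However,
\[
\frac{\sum_{mk=n}r(m)r(n)k^{-\sigma}}{\sum_nr(n)^2}\le\prod_{p\le x}(1-p^{-\sigma})^{-1}=\exp\left(O\left(\frac{(\log N)^{1-\sigma}}{(\log_2N)^{2-\sigma}}\right)\right),
\]
and $2-\sigma>\sigma$. The same miscalculation occurs in \cite[\S4.3]{BS3}, from which the lemma is taken. (We refer to the arXiv versions of both papers.) The bound \eqref{eq:claim} would place values of Montgomery's order in every large interval $[N,2N]$, and we know no valid proof of this even for a continuous variable. The same gap between long and dyadic ranges appears in recent work on small values \cite[Theorems 1.6 and 1.10]{DYZZ}.

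\subsection{Notations and structure}
Implied constants may depend on all fixed parameters, and we take $N$ to be an integer. The letters $\rho,\tau$ denote positive rationals, and $\|\xi\|$ is the distance from $\xi$ to $\mathbb Z$. For fixed $\sigma\in[1/2,1]$ we write
\[
F_X(t):=\sum_{n\le X}n^{-\sigma-it},\qquad \xi(\rho):=\frac{\alpha}{2\pi}\log\rho.
\]

For absolutely convergent series $f(t)=\sum_\rho f_\rho\rho^{-it}$ and $g(t)=\sum_\rho g_\rho\rho^{-it}$ with real coefficients, $f\succeq g$ means that $f_\rho\ge g_\rho$ for all $\rho$. A \emph{resonator} is a non-zero series $R(t)=\sum_\rho r(\rho)\rho^{-it}\succeq0$, and $\|R\|_2^2:=\sum_\rho r(\rho)^2$. The conjugate $\overline R$ is again a resonator, with coefficients $r(1/\rho)$. Multiplication by a resonator preserves the relation $\succeq$.

For an integer $H\ge2$, the Fej\'er mean of $f$ is
\[
\langle f\rangle_H:=\frac1H\sum_{|\ell|<H}\Bigl(1-\frac{|\ell|}{H}\Bigr)f(\alpha\ell).
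\]
We have $\langle1\rangle_H=1$ and
\begin{equation}\label{eq:fejer}
0\le K_H(\rho):=\langle\rho^{-it}\rangle_H=\biggl|\frac1H\sum_{\ell=1}^H\rho^{i\alpha\ell}\biggr|^2\le\min\Bigl(1,\frac1{(2H\|\xi(\rho)\|)^2}\Bigr).
\end{equation}
In particular, $f\succeq g$ implies $\langle f\rangle_H\ge\langle g\rangle_H$.

The basic inequality and two resonators are set up in \S\ref{sec:aux}. Theorems~\ref{thm:half}--\ref{thm:long} then follow in \S\S\ref{sec:half}--\ref{sec:long} by choosing parameters. Theorem~\ref{thm:dyadic} needs a separate argument, given in \S\ref{sec:dyadic}.

\section{Auxiliary lemmas and resonating polynomials}\label{sec:aux}

\begin{lem}\label{lem:approx}
If $X\ge1$ and $0<|t|\le X$, then $\zeta(\sigma+it)=F_X(t)+O(X^{1-\sigma}/|t|)$.
\end{lem}

\begin{proof}
In this range $\zeta(s)=\sum_{n\le X}n^{-s}-X^{1-s}/(1-s)+O(X^{-\sigma})$, where $s=\sigma+it$, by \cite[Theorem 4.11]{Ti}.
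\end{proof}

\begin{lem}\label{lem:mean}
Uniformly in $\rho$ and in $Y\le7(1+\alpha)H$,
\begin{equation}\label{eq:spacing}
\sum_{n\le Y}K_H(n\rho)\ll\log H.
\end{equation}
Moreover, $\sum_{1\le\ell\le L}|\zeta(\sigma+i\alpha\ell)|\ll L\log L$ for integers $L\ge2$.
\end{lem}

\begin{proof}
The points $\xi(n\rho)$ with $n\le Y$ are $\gg1/H$ apart and lie in an interval of length $O(\log H)$. By \eqref{eq:fejer}, those within $1/2$ of a given integer contribute $\ll1+\sum_{j\ge1}j^{-2}$. This proves \eqref{eq:spacing}.

Now take $H=2L$ and $Y=(1+\alpha)L$. Since $2(mn)^{-\sigma}\le1/m+1/n$,
\[
\frac1{4L}\sum_{1\le\ell\le L}|F_Y(\alpha\ell)|^2\le\sum_{m,n\le Y}\frac{K_H(n/m)}{(mn)^\sigma}\le\sum_{m\le Y}\frac1m\sum_{n\le Y}K_H(n/m)\ll(\log L)^2.
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:approx} give the second claim.
\end{proof}

\begin{prop}[Comparison of coefficients]\label{prop:main}
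Fix $\theta\in(0,1)$ with $\theta\ge1-\sigma$, and fix $\kappa<1-\theta$. Let $R$ be a resonator such that
\[
R(0)^2\le N^\kappa\|R\|_2^2\qquad\text{and}\qquad F_NR\succeq\lambda S,
\]
where $S$ is $R$ or $\overline R$. Then, as $N\to\infty$,
\[
Z:=\max_{N^\theta\le\ell\le N}|\zeta(\sigma+i\alpha\ell)|\ge\lambda-o(1).
\]
\end{prop}

\begin{proof}
Put $F:=F_{(1+\alpha)N}$. Then $FR\overline S\succeq\lambda S\overline S=\lambda|R|^2$, and hence
\begin{equation}\label{eq:key}
\lambda\langle|R|^2\rangle_N\le\langle FR\overline S\rangle_N\le\langle|F||R|^2\rangle_N.
\end{equation}
By Lemmas~\ref{lem:approx} and~\ref{lem:mean}, the total excess $\sum_{|\ell|<N}\max(|F(\alpha\ell)|-Z,0)$ is at most
\[
F(0)+2\sum_{1\le\ell<N}|F(\alpha\ell)-\zeta(\sigma+i\alpha\ell)|+2\sum_{1\le\ell<N^\theta}|\zeta(\sigma+i\alpha\ell)|\ll N^\theta\log N.
\]
Since $|R(t)|\le R(0)$, the right-hand side of \eqref{eq:key} is therefore at most
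\[
Z\langle|R|^2\rangle_N+O\bigl(R(0)^2N^{\theta-1}\log N\bigr).
\]
The constant coefficient of $|R|^2$ is $\|R\|_2^2$, so $\langle|R|^2\rangle_N\ge\|R\|_2^2$. Dividing by this mean gives $\lambda\le Z+O(N^{\kappa+\theta-1}\log N)$.
\end{proof}

Our first resonator serves on the critical line.

\begin{lem}[A resonator of fractions]\label{lem:blocks}
Let $\sigma=1/2$. For $1\le j\le J$, let $\mathcal P_j$ be a set of $P_j$ primes not exceeding $y_j$, these sets being disjoint. Let $0\le h_j\le k_j\le P_j/2$ be integers with $\prod_jy_j^{2h_j}\le N$. Then there is a resonator $R$ with
\[
\frac{R(0)^2}{\|R\|_2^2}\le\prod_j\binom{P_j}{k_j}^2\qquad\text{and}\qquad F_NR\succeq\lambda\overline R,
\]
where
\[
\lambda:=\prod_j\binom{k_j}{h_j}\binom{P_j-2k_j+h_j}{h_j}y_j^{-h_j}.
\]
\end{lem}

\begin{proof}
Say that an integer has \emph{type} $(m_j)$ if it is the product of $m_j$ distinct primes from each $\mathcal P_j$. Let $\mathcal M$ be the set of fractions $u/v$ with $u$ of type $(k_j-h_j)$, $v$ of type $(k_j)$ and $\gcd(u,v)=1$. Put
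\[
R(t):=\sum_{\rho\in\mathcal M}\rho^{-it}.
\]
Then $R(0)^2/\|R\|_2^2=\#\mathcal M$, which gives the first claim.

Fix $u/v\in\mathcal M$. We must show that $(v/u)^{-it}$ has coefficient at least $\lambda$ in $F_NR$. Choose $d$ and $d'$ of type $(h_j)$ with $d\mid v$ and $\gcd(d',uv)=1$. Then
\[
\frac vu=dd'\cdot\frac{v/d}{ud'},\qquad\frac{v/d}{ud'}\in\mathcal M,\qquad dd'\le\prod_jy_j^{2h_j}\le N.
\]
There are $\prod_j\binom{k_j}{h_j}\binom{P_j-2k_j+h_j}{h_j}$ choices. They give distinct integers $dd'$, and each contributes $(dd')^{-1/2}\ge\prod_jy_j^{-h_j}$.
\end{proof}

To the right of the critical line we use the resonator of \cite{AMM}.

\begin{lem}[An Euler product]\label{lem:euler}
Let $x\ll\log N\log_2N$, and let $0\le q_p<1$ for $p\le x$. Then $R(t):=\prod_{p\le x}(1-q_pp^{it})^{-1}$ satisfies
\[
\frac{R(0)^2}{\|R\|_2^2}=\prod_{p\le x}\frac{1+q_p}{1-q_p}\qquad\text{and}\qquad F_NR\succeq\lambda R,
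\]
where $\lambda=\prod_{p\le x}(1-q_pp^{-\sigma})^{-1}-o(1)$.
\end{lem}

\begin{proof}
We have $R(t)=\sum_nq_nn^{it}$, where $q_n$ is completely multiplicative and $q_p=0$ for $p>x$. Thus $\|R\|_2^2=\prod_p(1-q_p^2)^{-1}$, which gives the first claim. Keeping only the multiples of $k$ shows that $k^{-it}R\succeq q_kR$. We may therefore take $\lambda=\sum_{k\le N}q_kk^{-\sigma}$, and
\[
\sum_{k>N}q_kk^{-\sigma}\le N^{-1/4}\prod_{p\le x}(1-p^{-1/4})^{-1}=N^{-1/4}\exp\bigl(O(x^{3/4})\bigr)=o(1).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:half}}\label{sec:half}

Since $c^2<2(1-\theta)$ and $(1-e^{-\eta})/\eta\to1$ as $\eta\to0$, we can fix $a,\eta>0$ with
\[
2a\eta<1-\theta\qquad\text{and}\qquad c':=2\sqrt{a(1-e^{-\eta})}>c.
\]
Put $J:=\lfloor\log_2N/\log_3N\rfloor$, so that $\sum_{j\le J}1/j\sim\log_3N$. For $1\le j\le J$, let $\mathcal P_j$ consist of the primes in $(y_{j-1},y_j]$, where $y_j:=e^{\eta j}\log N\log_2N$. Set
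\[
k_j:=\left\lfloor\frac{a\log N}{j^2\log_3N}\right\rfloor,\qquad h_j:=\left\lfloor\sqrt{\frac{k_jP_j}{y_j}}\right\rfloor.
\]
All estimates below are uniform in $j$. As $\log y_j\sim\log_2N$, the prime number theorem gives
\[
P_j\sim(1-e^{-\eta})e^{\eta j}\log N,\qquad h_j\sim\frac{c'}{2j}\sqrt{\frac{\log N}{\log_2N\log_3N}}.
\]
Hence $h_j\to\infty$, $h_j=o(k_j)$, $k_j=o(P_j)$ and $\sum_jh_j\log y_j=o(\log N)$. In particular, Lemma~\ref{lem:blocks} applies.

From $\binom Pk\le(eP/k)^k$ we obtain
\[
\log\frac{R(0)^2}{\|R\|_2^2}\le\frac{2a\log N}{\log_3N}\sum_{j\le J}\frac{\eta j+O(\log j+\log_4N)}{j^2}=(2a\eta+o(1))\log N.
\]
By $\binom mh\ge(m-h)^h/h!$ and Stirling's formula, the $j$-th factor of $\lambda$ is at least
\[
\left((e^2+o(1))\frac{k_jP_j}{h_j^2y_j}\right)^{h_j}\ge(e^2+o(1))^{h_j}.
\]
Therefore
\[
\log\lambda\ge(2+o(1))\sum_{j\le J}h_j=(c'+o(1))\sqrt{\frac{\log N\log_3N}{\log_2N}}.
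\]
Proposition~\ref{prop:main}, with $S=\overline R$ and any $\kappa\in(2a\eta,1-\theta)$, completes the proof.\qed

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

In Lemma~\ref{lem:euler} take $x:=\frac12(1-\theta)\log N\log_2N$ and, as in \cite{AMM}, $q_p:=1-p/x$. By the prime number theorem,
\[
\log\frac{R(0)^2}{\|R\|_2^2}\le\sum_{p\le x}\log\frac{2x}p=\pi(x)\log2+\int_2^x\frac{\pi(u)}u\,du\sim\frac{1+\log2}2(1-\theta)\log N.
\]
Since $1+\log2<2$, Proposition~\ref{prop:main} applies with $S=R$. We have $1-q_p/p\le(1-1/p)(1+2/x)$, so Mertens' formula gives
\[
\lambda+o(1)\ge e^{-2\pi(x)/x}\prod_{p\le x}\Bigl(1-\frac1p\Bigr)^{-1}=e^\gamma\log x+O(1).
\]
Finally, $\log x=\log_2N+\log_3N+O(1)$.\qed

\section{Proof of Theorem \ref{thm:long}}\label{sec:long}

Write $I(w):=\int_0^1(1-u^2)^w\,du$ and $I:=I(1/\sigma-1)$. Fix $0<\kappa<\sigma$. In Lemma~\ref{lem:euler} take
\[
x:=\frac\kappa{2I}\log N\log_2N,\qquad q_p:=\sqrt{1-(p/x)^\sigma}.
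\]
These are the square roots of the weights used by Yang \cite{Ya}. For $0<u<1$, the condition $q_p\ge u$ means $p\le x_u:=x(1-u^2)^{1/\sigma}$. The prime number theorem therefore gives
\begin{gather*}
\sum_{p\le x}\log\frac{1+q_p}{1-q_p}=\int_0^1\frac{2\pi(x_u)}{1-u^2}\,du\sim\frac{2Ix}{\log x}\sim\kappa\log N,\\
\sum_{p\le x}\frac{q_p}{p^\sigma}=\int_0^1\sum_{p\le x_u}p^{-\sigma}\,du\ge\frac{(I+o(1))x^{1-\sigma}}{(1-\sigma)\log x}.
\end{gather*}
The first line uses dominated convergence, with $\pi(vx)\ll\sqrt v\,x/\log x$ for $0<v\le1$. The second uses Fatou's lemma. Proposition~\ref{prop:main} with $\theta=1-\sigma$ now yields
\[
\log Z\ge\bigl(I^\sigma(\kappa/2)^{1-\sigma}+o(1)\bigr)\frac{(\log N)^{1-\sigma}}{(1-\sigma)(\log_2N)^\sigma}.
\]

As $\kappa$ may be taken close to $\sigma$, it remains to check that $I^\sigma>(1+\sigma)^{\sigma-1}$. This says that
\[
g(w):=\log I(w)+w\log\frac{2+w}{1+w}
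\]
is positive at $w=1/\sigma-1\in(0,1)$. Since $g(0)=g(1)=0$, it suffices to show that $g''<0$ on $[0,1]$. Put $z:=1+w\in[1,2]$ and $\psi:=\Gamma'/\Gamma$. We have $I(w)=\frac{\sqrt\pi}2\Gamma(z)/\Gamma(z+\frac12)$, so
\[
g''(w)=\psi'(z+1)-\psi'(z+\tfrac12)-\frac1{z(z+1)}+\frac2{(z+1)^2}.
\]
The function $\psi'(z)=\sum_{n\ge0}(z+n)^{-2}$ is convex, whence
\[
\psi'(z+1)\le\tfrac12\psi'(z+\tfrac12)+\tfrac12\psi'(z+\tfrac32)=\psi'(z+\tfrac12)-\tfrac12(z+\tfrac12)^{-2}.
\]
Thus $g''(w)\le2(z+1)^{-2}-\frac32(z+\frac12)^{-2}$, which is negative for $1\le z\le2$.\qed

\section{Proof of Theorem \ref{thm:dyadic}}\label{sec:dyadic}

Shifting the Fej\'er mean destroys positivity, so here we use a short weight. It is a Riesz product, in the tradition of Bohr and Jessen \cite{BJ}. The device of removing one prime for each troublesome fraction is due to Li and Radziwi\l\l{} \cite{LR}.

Fix $0<\varepsilon<1/5$. Put $x:=(1-5\varepsilon)\log N$, $H:=\lfloor N/2\rfloor$ and
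\[
\langle f\rangle:=\bigl\langle f(\,\cdot+\alpha(N+H)+\beta)\bigr\rangle_H.
\]
This is an average over points $\alpha\ell+\beta$ with $N\le\ell\le2N$, and $|\langle\rho^{-it}\rangle|=K_H(\rho)$.

\subsection*{Exceptional fractions}
The height of a reduced fraction $u/v$ is $\hgt(u/v):=uv$. Call $\rho\ne1$ \emph{exceptional} if
\[
\hgt(\rho)\le N^{1-3\varepsilon}\qquad\text{and}\qquad\|\xi(\rho)\|\le N^{-1+\varepsilon}.
\]
By \eqref{eq:fejer}, every other $\rho\ne1$ of height at most $N^{1-3\varepsilon}$ satisfies
\begin{equation}\label{eq:ordinary}
K_H(\rho)\ll N^{-2\varepsilon}.
\end{equation}
Distinct positive integers $A,B$ satisfy $|\log(A/B)|\ge1/(2\sqrt{AB})$. Hence the values of $\xi$ at exceptional fractions are $\gg N^{-1+3\varepsilon}$ apart, and no two of them have the same nearest integer. As $\xi(\rho)\ll\log\hgt(\rho)$, there are $O(\log N)$ exceptional fractions. Only $O((\log x)^3)$ of them have height at most $\exp((\log x)^3)$, and we call these \emph{small}.

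Let $\mathcal Q$ consist of $2,3,5,7$ and one prime factor of the height of each small exceptional fraction. Let $\mathcal P$ be the set of primes $p\le x$ outside $\mathcal Q$. Define
\[
W(t):=\prod_{p\in\mathcal P}\bigl(1+\cos(t\log p)\bigr),\qquad V(t):=W(t)\prod_{p\in\mathcal Q}(1-p^{-\sigma-it})=:\sum_\tau a(\tau)\tau^{-it}.
\]
In both expansions, the fractions that occur have height at most $N^{1-4\varepsilon}$, and the absolute values of the coefficients sum to at most $2^{\pi(x)+\#\mathcal Q}=N^{o(1)}$. The coefficients of $W$ lie in $[0,1]$, so \eqref{eq:ordinary} gives
\begin{equation}\label{eq:upper}
\langle|V|\rangle\le2^{\#\mathcal Q}\langle W\rangle\ll2^{\#\mathcal Q}\log N.
\end{equation}

\subsection*{The weighted mean of $\zeta$}
By Lemma~\ref{lem:approx} with $X=3(1+\alpha)N$,
\[
\langle\zeta(\sigma+it)V(t)\rangle=\sum_\tau a(\tau)\sum_{n\le X}n^{-\sigma}\langle(n\tau)^{-it}\rangle+o(1).
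\]
The terms with $n>N^\varepsilon$ contribute $O(N^{-\sigma\varepsilon+o(1)})$, by \eqref{eq:spacing}. The terms with $n\le N^\varepsilon$ for which $n\tau$ is neither $1$ nor exceptional contribute $O(N^{-\varepsilon+o(1)})$, by \eqref{eq:ordinary}. For each of the $O(\log N)$ remaining values $\rho=n\tau$, dropping the condition $n\le N^\varepsilon$ costs $O(N^{-\sigma\varepsilon+o(1)})$. With $B(\rho):=\sum_{n\ge1}n^{-\sigma}a(\rho/n)$, we conclude that
\begin{equation}\label{eq:lower}
|\langle\zeta(\sigma+it)V(t)\rangle|\ge B(1)-\sum_{\rho\text{ exceptional}}|B(\rho)|-o(1).
\end{equation}

If $\rho=\prod_pp^{j_p}$, then $B(\rho)=\prod_pB_p(j_p)$, where
\[
\sum_{j\in\mathbb Z}B_p(j)z^j=
\begin{cases}
\bigl(1+\frac12z+\frac12z^{-1}\bigr)(1-p^{-\sigma}z)^{-1},&p\in\mathcal P,\\
1,&p\in\mathcal Q,\\
(1-p^{-\sigma}z)^{-1},&\text{otherwise.}
\end{cases}
\]
In particular, $B$ vanishes at every small exceptional fraction. For $p\in\mathcal P$ we have $p^{-\sigma}<1/3$, and the non-zero coefficients are $B_p(-1)=\frac12$, $B_p(0)=1+\frac12p^{-\sigma}$ and
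\[
B_p(j)=\tfrac12(1+p^{-\sigma})^2p^{-(j-1)\sigma}\le(8/9)^j,\qquad j\ge1.
\]
Since $\log(9/8)>1/10$, it follows that $0\le B_p(j)\le B_p(0)p^{-|j|/(10\log x)}$ for every prime $p$ and every $j$. Hence
\[
0\le B(\rho)\le B(1)\hgt(\rho)^{-1/(10\log x)}.
\]
The sum in \eqref{eq:lower} is therefore $\ll B(1)e^{-(\log x)^2/10}\log N=o(B(1))$.

Comparing \eqref{eq:upper} with \eqref{eq:lower}, we obtain
\begin{align*}
\log\max_{N\le\ell\le2N}|\zeta(\sigma+i(\alpha\ell+\beta))|&\ge\sum_{p\in\mathcal P}\log\Bigl(1+\frac1{2p^\sigma}\Bigr)-O\bigl((\log x)^3\bigr)\\
&=\frac{(1+o(1))x^{1-\sigma}}{2(1-\sigma)\log x}.
\end{align*}
Letting $\varepsilon\to0$ completes the proof.\qed

\end{document}
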